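\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theomain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\stab}{stabdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}

\title{Mean dimension of cellular automata through a finite window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burguet and Shi on the mean dimension of one-dimensional cellular automata with a compact set of states. The formulas for \emph{near strongly permutative} and for \emph{permutative algebraic} automata are both read off from one triangular map of a finite power of the set of states. The example of strict inequality comes out of the proof of the upper bound. No skew-products, generators, natural extensions or mean rank are needed.
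\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological entropy counts the bits per unit of time needed to describe an orbit. \emph{Mean dimension}, which is due to Gromov \cite{Gro99} and was developed by Lindenstrauss and Weiss \cite{LW00}, counts real parameters instead. It is therefore suited to cellular automata whose states vary continuously.

Throughout, $X$ is a non-empty compact metrizable space of finite dimension, as in \cite{BS24}. A finite \emph{domain} $I\subset\Z^d$ and a continuous \emph{local rule} $f:X^I\to X$ define a \emph{cellular automaton} (CA) on $X^{\Z^d}$ by
$$F(x)_j=f\left((x_{j+i})_{i\in I}\right).$$
For $d=1$, the CA $F$ is called
\begin{itemize}
\item \emph{permutative} (resp.\ \emph{strongly permutative}) if, for each nonzero $i\in\{\min I,\max I\}$, the rule $f$ is a surjective (resp.\ bijective) function of $x_i$ whenever the other variables are fixed;
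\item \emph{near strongly permutative} if it is a uniform limit of strongly permutative CA whose domains lie in a fixed finite set.
\end{itemize}
For any $d$, it is called \emph{algebraic} if $X$ is a compact abelian group and $f$ is a homomorphism. Adding idle variables to $f$ enlarges $I$ without changing $F$, so for a near strongly permutative CA it is understood that $f$ really depends on each of its variables.

For finite $X$, a permutative CA with $\min I<0<\max I$ is conjugate to a one-sided full shift \cite{SA93}, and its entropy is $\diam(I)\cdot\log\sharp X$. For general $X$, Tsukamoto \cite{Tsu19} showed that the mean dimension of the shift on $X^\Z$ is the stable dimension $\stab X=\lim_k\dim(X^k)/k$. In this paper we give a new proof of the following extension of his result.

\begin{theomain}[Burguet--Shi {\cite[Theorem 1]{BS24}}]\label{main}
Every CA $F$ on $X^\Z$ with local rule $f:X^I\to X$ satisfies
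$$\mdim(F)\le\diam(I\cup\{0\})\cdot\stab X.$$
If $F$ is near strongly permutative, or permutative and algebraic, then the two sides are equal. There are permutative CA for which they differ.
\end{theomain}

In \cite{BS24} the two cases of equality and the example are reached by three different routes. A strongly permutative CA, or its one-sided version, is conjugated to a skew-product over a full shift, and limits are treated by finding a common generator for these automata. The algebraic case passes through the natural extension, an inequality for inverse limits, and the addition formula of Li and Liang \cite{LL18}. The example rests on a bound for the mean dimension of automata with $I=\{1\}$ by the dimension of an inverse limit. Later, Liang and Shi \cite{LS22} identified mean dimension with mean rank for endomorphisms of compact abelian groups, which offers another route to the algebraic case.

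We never replace $F$ by another dynamical system. With $L=\diam(I\cup\{0\})$, we watch a window of exactly $L$ cells for $n$ steps. What we see depends on exactly $nL$ initial cells, so it defines a map $\Phi_n:X^{nL}\to X^{nL}$. In the two cases of equality, $\Phi_n$ is respectively a limit of homeomorphisms and a surjective endomorphism, and the lower bound follows at each fixed $n$ (Propositions \ref{near} and \ref{alg}). The upper bound and the example are two instances of one estimate (Proposition \ref{upper}).

The remaining ingredients are borrowed, and are proved here from textbook facts. Solving for one cell at a time goes back to Hedlund \cite{Hed69}. It is used in \cite{BS24} with another window, which involves one extra cell and so leads to the skew-product. Proposition \ref{upper} refines the count in \cite[Section 4]{BS24}, and the perturbation of a cover in Proposition \ref{near} is the semicontinuity argument of \cite[Section 5]{BS24}. Lemma \ref{powers} and its application to powers of $X$ are due to Tsukamoto \cite{Tsu19}, after Gromov. The cube in Proposition \ref{alg} is Pontryagin's construction, as used in \cite[Section 4]{LL18} and \cite{LS22}.

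As a by-product we recover the infinite mean dimension of permutative algebraic CA for $d>1$ (Corollary \ref{higher}). The other higher dimensional results of \cite{BS24}, on spaceships and on Meyerovitch's example, are separate constructions and are not treated here.

\section{Background on mean dimension}

All spaces are compact and metrizable, and \emph{cover} means finite open cover. The order $\ord(\alpha)$ of a cover is the largest number of its members with a common point, minus one. Let $D(\alpha)$ be the least order of a cover refining $\alpha$. For a space $Z$ and a continuous map $T:Z\to Z$ one sets
$$\dim Z=\sup_\alpha D(\alpha),\qquad
\mdim(T)=\sup_\alpha\lim_{n\to\infty}\frac1n D\Big(\bigvee_{k=0}^{n-1}T^{-k}\alpha\Big).$$
This limit and the one defining $\stab$ exist by subadditivity. We use the following standard facts, for which see \cite{Coo15}.
\begin{itemize}
\item Refining a cover does not decrease $D$.
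\item $D(g^{-1}\alpha)\le D(\alpha)$ for every continuous map $g$. Hence equality holds if $g$ has a continuous right inverse.
\item $\dim(Y\times Z)\le\dim Y+\dim Z$.
\item Restricting $T$ to a closed invariant set does not increase $\mdim$.
\end{itemize}
For a cover $\alpha$ of $X$, let $\alpha^k$ be the cover of $X^k$ by products of members of $\alpha$. By the Lebesgue number lemma, every cover of $X^k$ is refined by some $\alpha^k$.

The next lemma serves only to bring in $\stab X$ in Proposition \ref{near}. Its proof uses three classical properties of the \v Cech cohomology $\check H^*(Z,A;K)$ of a compact pair, which is the direct limit of the relative cohomology groups of the nerves of the covers of $Z$.
\begin{enumerate}
\item[(C1)] \emph{Alexandroff's theorem} \cite[Theorem 1.4]{Dra01}. If $\dim Z=r<\infty$, then $\check H^r(Z,A;\Z)\ne0$ for some closed $A\subset Z$.
\item[(C2)] \emph{Universal coefficients} \cite[p.~336]{Spa66}. There is an exact sequence
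$$0\to\check H^q(Z,A;\Z)\otimes K\to\check H^q(Z,A;K)\to\Tor\big(\check H^{q+1}(Z,A;\Z),K\big)\to0.$$
\item[(C3)] \emph{K\"unneth formula} \cite[pp.~359--360]{Spa66}. Over a field, a cross product of nonzero classes is nonzero.
\end{enumerate}

\begin{lem}[Tsukamoto]\label{powers}
For every $k\ge1$ there is a cover $\alpha$ of $X$ such that
$$D(\alpha^{kN})\ge N(\dim X^k-1)\quad\text{for all }N\ge1.$$
\end{lem}

\begin{proof}
Say that a cover \emph{carries} a \v Cech class if the class comes from its nerve. Every refinement then carries the class too, and the dimension of a nerve is the order of the cover. So a cover carrying a nonzero class of degree $q$ has $D\ge q$.

Let $Z=X^k$ and $r=\dim Z$; we may assume $r\ge1$. The nonzero group in (C1) has an element of infinite order or of prime order $p$. By (C2), $\check H^r(Z,A;\Q)\neq0$ in the first case and $\check H^{r-1}(Z,A;\Z/p\Z)\ne0$ in the second. Thus there is a nonzero class $c$ of degree $q\ge r-1$ over a field. It is carried by some cover of $Z$, hence by some $\alpha^k$.

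The cross product of $N$ copies of $c$ has degree $Nq$ and is nonzero by (C3). It is the cup product of the pull-backs of $c$ by the projections $Z^N\to Z$. These projections induce simplicial maps from the nerve of $\alpha^{kN}$ to that of $\alpha^k$, so the product is carried by $\alpha^{kN}$. Hence $D(\alpha^{kN})\ge Nq$.
\end{proof}

\section{General one-dimensional cellular automata}

Let $F$ be a CA on $X^\Z$ with local rule $f:X^I\to X$. Intervals are intervals of integers, and $x_B=\pi_B(x)$ is the restriction of $x$ to $B\subset\Z$. We put
$$a=-\min(I\cup\{0\}),\qquad b=\max(I\cup\{0\}),\qquad L=a+b=\diam(I\cup\{0\}).$$
Thus $F(x)_{[u,v]}$ is a continuous function of $x_{[u-a,v+b]}$.

\subsection{The upper bound}

Only what the local rule reads from a cell contributes to the mean dimension.

\begin{prop}\label{upper}
Suppose that $f\left((x_i)_{i\in I}\right)=g\left((p(x_i))_{i\in I}\right)$, where $Y$ is a finite dimensional space and $p:X\to Y$, $g:Y^I\to X$ are continuous. Then
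$$\mdim(F)\le L\cdot\stab Y.$$
In particular, taking $p=\Id$, we always have $\mdim(F)\le L\cdot\stab X$.
\end{prop}

\begin{proof}
Every cover of $X^\Z$ is refined by one of the form $\mathcal A=\pi_B^{-1}\beta$, where $B=[-M,M]$ and $\beta$ is a cover of $X^B$. Let $B_n=[-M-na,M+nb]$. For $1\le k<n$, the block $F^k(x)_B$ is a continuous function of $F(x)_{B_{n-1}}$, hence of $(p(x_i))_{i\in B_n}$. So $\bigvee_{k=0}^{n-1}F^{-k}\mathcal A$ is the pull-back of a cover of $X^B\times Y^{B_n}$, and
$$D\Big(\bigvee_{k=0}^{n-1}F^{-k}\mathcal A\Big)\le\dim X^{2M+1}+\dim Y^{2M+1+nL}.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

If $L=0$, both sides in Theorem \ref{main} therefore vanish. From now on we assume $L\ge1$.

\subsection{The window maps}

For $n\ge1$ let
$$W_n=[-na,\,nb-1],\qquad W=W_1.$$
Then $\sharp W_n=nL$, and $F(x)_{W_n}$ is a continuous function of $x_{W_{n+1}}$. We thus obtain continuous \emph{window maps}
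$$\Phi_n:X^{W_n}\to(X^W)^n=X^{nL},\qquad x_{W_n}\mapsto\left(x_W,F(x)_W,\dots,F^{n-1}(x)_W\right).$$

\begin{lem}\label{lower}
For every cover $\alpha$ of $X$,
$$\mdim(F)\ge\lim_{n\to\infty}\frac1nD\left(\Phi_n^{-1}\alpha^{nL}\right).$$
\end{lem}

\begin{proof}
For $\mathcal A=\pi_W^{-1}\alpha^L$ we have $\bigvee_{k=0}^{n-1}F^{-k}\mathcal A=\pi_{W_n}^{-1}\Phi_n^{-1}\alpha^{nL}$, and the projection $\pi_{W_n}$ has a continuous right inverse.
\end{proof}

\section{Permutative one-dimensional CA}

\subsection{Solving for the initial cells}

\begin{lem}\label{tri}
If $F$ is permutative, then $\Phi_n$ is surjective. If $F$ is strongly permutative, then $\Phi_n$ is a homeomorphism.
\end{lem}

\begin{proof}
We have $\Phi_1=\Id$ and $\Phi_{n+1}=(\Id\times\Phi_n)\circ\Theta_n$, where
$$\Theta_n:X^{W_{n+1}}\to X^W\times X^{W_n},\qquad x_{W_{n+1}}\mapsto\left(x_W,F(x)_{W_n}\right).$$
By induction and compactness, it suffices to show that $\Theta_n$ is surjective, resp.\ bijective. Given $x_W$ and $y\in X^{W_n}$, we solve the equations $F(x)_j=y_j$, $j\in W_n$, one after another.

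Take first $j=0,1,\dots,nb-1$. Such $j$ exist only if $b>0$, and then $b=\max I$. The equation for $j$ involves only cells in $[j-a,j+b]$, all of which are already known except $x_{j+b}$. By hypothesis it has at least one, resp.\ exactly one, solution $x_{j+b}$.

Take next $j=-1,-2,\dots,-na$. Such $j$ exist only if $a>0$, and then $-a=\min I$. Now the only unknown is $x_{j-a}$, and we solve for it in the same way. Each cell of $W_{n+1}\setminus W$ has been the unknown exactly once, which proves the lemma.
\end{proof}

\subsection{Maximal mean dimension for near strongly permutative CA}

\begin{prop}\label{near}
If $F$ is near strongly permutative, then $\mdim(F)=L\cdot\stab X$.
\end{prop}

\begin{proof}
By Proposition \ref{upper}, only the lower bound is needed. Let $F_t\to F$ uniformly, with each $F_t$ strongly permutative. After passing to a subsequence, the $F_t$ have a common domain $I'$. Then $F(x)_0$ depends only on $x_{I'}$, so $I\subset I'$. Replacing $I$ by $I'$ can only increase $L$, so we may assume that $I=I'$.

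Fix $n$ and a cover $\beta$ of $X^{nL}$. The $n$-th window maps $\Psi_t$ of the $F_t$ are homeomorphisms by Lemma \ref{tri}. They converge uniformly to $\Phi_n$, since $F_t^k\to F^k$ uniformly for each $k$. Choose a refinement $\{V_i\}$ of $\Phi_n^{-1}\beta$ of least order, and shrink it to a cover $\{U_i\}$ with $\overline{U_i}\subset V_i$. Each compact set $\Phi_n(\overline{U_i})$ lies in a member of $\beta$, hence so does $\Psi_t(\overline{U_i})$ for large $t$. Therefore
$$D(\Phi_n^{-1}\beta)\ge\ord\{U_i\}\ge D(\Psi_t^{-1}\beta)=D(\beta).$$

Given $k$, take $\alpha$ from Lemma \ref{powers} and $\beta=\alpha^{nL}$. Letting $n\to\infty$ along the multiples of $k$ in Lemma \ref{lower}, we get
$$\mdim(F)\ge L\cdot\frac{\dim X^k-1}{k}.$$
The right side tends to $L\cdot\stab X$ as $k\to\infty$.
\end{proof}

\subsection{A permutative CA with smaller mean dimension}

The local rule below is the map of \cite[Example 183]{IM12}, also recalled in \cite{BS24}. We have no need of its inverse limit.

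\begin{ex}\label{strict}
Let $X=[0,1]^2$, let $p:X\to[0,1]$ be the first projection, and let $g:[0,1]\to X$ be a surjective Peano curve. Take $I=\{1\}$ and $f=g\circ p$. As $f$ is surjective, $F$ is permutative. By Proposition \ref{upper},
$$\mdim(F)\le\stab[0,1]=1<2=L\cdot\stab X.$$
\end{ex}

\section{Algebraic CA}

Let $\T=\R/\Z$. For a compact abelian group $G$, let $\widehat G$ be its discrete group of continuous characters $G\to\T$. We use Pontryagin duality and two more classical theorems.
\begin{itemize}
\item \emph{Pontryagin's theorem} \cite[Theorem 24.28]{HR63}: $\dim G$ is the maximal number of $\Z$-linearly independent elements of $\widehat G$.
\item \emph{Lebesgue's covering theorem} (see \cite[Lemma 3.2]{LW00}): a cover of an $M$-dimensional cube, no member of which meets two opposite faces, has order at least $M$.
\end{itemize}

\subsection{One-dimensional algebraic permutative CA}

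\begin{prop}\label{alg}
If $F$ is permutative and algebraic, then $\mdim(F)=L\cdot\dim X=L\cdot\stab X$.
\end{prop}

\begin{proof}
Let $m=\dim X$. Since $\stab X\le m$, by Proposition \ref{upper} it suffices to prove $\mdim(F)\ge mL$, and we may assume $m\ge1$. Choose independent characters $\chi_1,\dots,\chi_m$ of $X$, and put
$$\omega=\left\{\T\setminus\{0\},\ \T\setminus\{1/2\}\right\},\qquad\alpha=\bigvee_{i=1}^m\chi_i^{-1}\omega.$$

Fix $n$, and let $G=X^{W_n}$ and $M=mnL$. The $M$ characters $y\mapsto\chi_i(y_j)$ of $X^{nL}$ are independent. By Lemma \ref{tri}, $\Phi_n$ is a surjective homomorphism, so composing them with $\Phi_n$ gives independent characters $\xi_1,\dots,\xi_M$ of $G$. By construction,
$$\Phi_n^{-1}\alpha^{nL}=\bigvee_{l=1}^M\xi_l^{-1}\omega.$$

Completing the $\xi_l$ to a basis of $\widehat G\otimes\Q$, we find a homomorphism $\lambda:\widehat G\to\Q^M$ which sends them to the standard basis. For $t\in[0,1/2]^M$, the map $\xi\mapsto\langle\lambda(\xi),t\rangle\bmod1$ is a character of $\widehat G$. By duality it is the evaluation at a point $s(t)\in G$. The map $s:[0,1/2]^M\to G$ is continuous, because $\xi\circ s$ is continuous for every $\xi\in\widehat G$.

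Since $\xi_l(s(t))=t_l\bmod 1$, no member of $s^{-1}\Phi_n^{-1}\alpha^{nL}$ meets two opposite faces of the cube, and the same holds for its refinements. By Lebesgue's theorem,
$$D\left(\Phi_n^{-1}\alpha^{nL}\right)\ge D\left(s^{-1}\Phi_n^{-1}\alpha^{nL}\right)\ge M=mnL.$$
Lemma \ref{lower} now gives $\mdim(F)\ge mL$.
\end{proof}

Propositions \ref{upper}, \ref{near} and \ref{alg}, together with Example \ref{strict}, prove Theorem \ref{main}.

\subsection{Higher dimensional algebraic permutative CA}

For $d>1$, a CA on $X^{\Z^d}$ is called \emph{permutative} if, for each nonzero extreme point $i$ of the convex hull of $I$, its rule is a surjective function of $x_i$ whenever the other variables are fixed. The following result is obtained in \cite[Section 7]{BS24} from the geometry of lattice polytopes. We deduce it from the case $d=1$. The hypothesis $\dim X>0$ is necessary, since otherwise $X^{\Z^d}$ is zero-dimensional.

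\begin{cor}\label{higher}
Let $F$ be a permutative algebraic CA on $X^{\Z^d}$, where $d>1$, $\dim X>0$ and $I\not\subset\{0\}$. Then $\mdim(F)=\infty$.
\end{cor}

\begin{proof}
Apply the automorphism $u\mapsto(u_1+Ru_2+\dots+R^{d-1}u_d,u_2,\dots,u_d)$ of $\Z^d$, with $R$ a large integer. We may then assume that the points of $I\cup\{0\}$ have distinct first coordinates. Let $I_1$ be the set of first coordinates of the points of $I$, so that $I_1\not\subset\{0\}$.

Let $r\ge1$ and $E=(\Z/r\Z)^{d-1}$. The configurations which are $r$-periodic in each of the last $d-1$ directions form a closed invariant copy of $(X^E)^\Z$. On it, $F$ is the one-dimensional algebraic CA with local rule
$$(y_i)_{i\in I_1}\longmapsto\Big(f\big((y_i(w+v))_{(i,v)\in I}\big)\Big)_{w\in E}.$$
This CA is permutative. Indeed, if $i\in\{\min I_1,\max I_1\}$ is nonzero, then the unique point $(i,v)\in I$ is a nonzero extreme point of the convex hull of $I$. The component $w$ of the rule involves $y_i$ only through $y_i(w+v)$, of which it is a surjective function, and these variables are distinct for distinct $w$. By Proposition \ref{alg} and Pontryagin's theorem,
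$$\mdim(F)\ge\dim X^E=r^{d-1}\dim X.$$
As $r$ is arbitrary, $\mdim(F)=\infty$.
\end{proof}

\end{document}
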